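\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Progressions without primes]
{Progressions without primes and the failure of Cram\'er's heuristic over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Irreducible polynomials, least prime in a progression,
Cram\'er's model, M\"obius function, discriminants}
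\subjclass[2020]{Primary 11T55; Secondary 11N13, 11N05, 11T06}

\begin{document}
\begin{abstract}
We prove that the Cram\'er-type prediction for primes in arithmetic
progressions is false in $\F_q[t]$ for every even $q$. For each large
$N$, we construct a reduced residue class that should contain
$\gg N\log N$ irreducible polynomials of degree $N$ and contains none.
The prediction allows this only when the expected number is $O(N)$.
The construction comes from a result valid in every characteristic $p$:
the M\"obius function is constant on some progressions of length
$N^{p/(p-1)-o(1)}$, whereas random signs allow only length $O(N)$.
We also show, for every finite field and every fixed $u$, that the
M\"obius function has no cancellation on some progressions of length
$N^u$. The key step is an exact formula for the M\"obius function on a
progression whose modulus contains the critical points of all its members.
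\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Fix a finite field $\F_q$ of characteristic $p$. By a \emph{prime} we
mean a monic irreducible polynomial in $\F_q[t]$. For a monic $Q$ with
$\deg Q<N$ and a polynomial $a$ coprime to $Q$, we call
\[
 \cA=\{F\in\F_q[t]:F\text{ monic},\ \deg F=N,\ F\equiv a\pmod Q\}
\]
a \emph{progression of degree $N$}. Its length and its expected number
of primes are
\[
 H=q^{N-\deg Q},\qquad \lambda=\frac{q^N}{N\varphi(Q)}.
\]
We ask how large $\lambda$ can be if $\cA$ contains no prime.

Several classical problems about integers are of this kind, and one
heuristic is used for all of them. A set expected to contain $\lambda$
primes should contain none with probability about $e^{-\lambda}$. Among
$X^{O(1)}$ such sets, the prime-free ones should therefore reach
$\lambda\asymp\log X$ and go no further. This gives Cram\'er's
conjecture on gaps between primes~\cite{Cramer,Granville}. It suggests
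that Erd\H{o}s's additive complement to the primes~\cite{Erdos}, with
$O((\log X)^2)$ elements up to $X$, cannot be made thinner. It also
predicts that the largest of the least primes in the reduced classes
modulo $k$ has order $\varphi(k)(\log k)^2$; see
Wagstaff~\cite{Wagstaff} and Granville and Pomerance~\cite{GP}.
Li, Pratt and Shakan~\cite{LPS} give a heuristic under which the ratio
of these two quantities has upper limit~$2$.

The known constructions are very far from $\lambda\asymp\log X$.
Radomskii~\cite{Radomskii} recently reached $\lambda\gg\log\log X$ for
translates of an arbitrary set, and deduced that every additive
complement has $\gg\log X\log\log X$ elements up to $X$. His proof
adapts the sieve weights of~\cite{LG}, which reach
$\lambda=(\log\log X)^{2-o(1)}$ for intervals. The same size is
obtained for progressions to almost all moduli in~\cite{LP}.

In $\F_q[t]$ the role of $\log X$ is played by $N\log q$. There are at
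most $q^{2N}$ progressions of degree $N$. So the heuristic, together
with the Borel--Cantelli lemma, predicts that for fixed $\delta>0$ and
all large $N$,
\begin{equation}\label{eq:prediction}
 \lambda\ge(2+\delta)N\log q
 \quad\Longrightarrow\quad \cA\text{ contains a prime}.
\end{equation}
We show that \eqref{eq:prediction} is false in characteristic $2$, and
that no constant in place of $2+\delta$ repairs it. The obstruction
comes from the M\"obius function $\mu$ of $\F_q[t]$.

\begin{theorem}[A progression of constant sign]\label{thm:sign}
Let $\varepsilon\in\{1,-1\}$. For every sufficiently large $N$, there
is a progression $\cA$ of degree $N$ such that $\mu(F)=\varepsilon$ for
all $F\in\cA$, and
\begin{equation}\label{eq:length}
 H\gg_q
 \begin{cases}
  N^2,&p=2,\\
  (N/\log N)^{p/(p-1)},&p>2.
 \end{cases}
\end{equation}
Its modulus is divisible by every prime of degree at most
$\log_qN-O_q(1)$.
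\end{theorem}

\begin{theorem}[Progressions without primes]\label{thm:empty}
For every sufficiently large $N$, there is a progression of degree $N$
that contains no prime and satisfies
\[
 \lambda\gg_q
 \begin{cases}
  N\log N,&p=2,\\
  (N/\log N)^{1/(p-1)},&p>2.
 \end{cases}
\]
In particular, \eqref{eq:prediction} fails by an unbounded factor for
every even $q$.
\end{theorem}

For comparison, the integer results quoted above correspond to
$\lambda=(\log N)^{2-o(1)}$. The failure of \eqref{eq:prediction} is
not caused by small prime factors, and Granville's
correction~\cite{Granville} to Cram\'er's model does not remove it; see
Remark~\ref{rem:granville}. The examples can be made completely explicit.

\begin{theorem}[The least prime in a class]\label{thm:least}
Let $q$ be even and $D\ge1$. Let $Q$ be the eighth power of the least
common multiple of the monic polynomials of degree at most $D$ that are
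not divisible by $t$. Then every prime $P\equiv t\pmod Q$ with
$8\mid\deg P$ satisfies
\[
 q^{\deg P}>\frac1{512}\,\varphi(Q)(\deg Q)^2\,(\log_q\deg Q-3).
\]
\end{theorem}

Thus the analogue of $\varphi(k)(\log k)^2$ is exceeded by the analogue
of $\log\log k$. The condition on $\deg P$ changes the heuristic only by
a constant factor, but our proof needs it. We do not contradict the
analogue of the weaker bound $O(k(\log k)^2)$ proposed by
Heath-Brown~\cite{HB}; our examples attain that order.

It is natural to ask at what length the irregularity of $\mu$
disappears. For independent random signs, Hoeffding's inequality shows
that almost surely the mean is $o(1)$ on all progressions with
$H/N\to\infty$. Maier~\cite{Maier} proved that primes are irregular in
intervals whose length is any fixed power of $\log X$, and
Thorne~\cite{Thorne} carried this over to $\F_q[t]$. Those
irregularities come from sieving by small primes. We find that $\mu$ is
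irregular on the same scales, over every finite field, for a different
reason. Let $\rho$ denote Dickman's function, which is everywhere
positive.

\begin{theorem}[Bias at every power of the degree]\label{thm:bias}
Fix $u\ge1$. For every sufficiently large $N$ not divisible by $p$,
there is a progression $\cA$ of degree $N$ with $N^u\le H\ll_qN^u$ and
\[
 \frac1H\Bigl|\sum_{F\in\cA}\mu(F)\Bigr|\ge
 \begin{cases}
  \rho(u/2)-o(1),&p=2,\\
  (1-1/q)\rho(u)-o(1),&p>2.
 \end{cases}
\]
\end{theorem}

Our arguments depend on the derivative in $\F_q[t]$. They give no new
bound for prime gaps or additive complements in the integers, and
Cram\'er's and Erd\H{o}s's problems remain open there.

The proof of Theorem~\ref{thm:sign} uses no sieve. The value $\mu(F)$
is determined by the discriminant of $F$, and hence by the values of $F$
at its critical points. If $a$ and $Q$ are essentially $p$th powers, the
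critical points of $a+Qf$ outside $Q$ depend only on $f'$. We put all of
them into the modulus. At each critical point every member then takes
the same value as $a$, and the sign is constant. This is affordable
because $H$ polynomials $f$ have only about $H^{1-1/p}$ different
derivatives, and in characteristic $2$ these derivatives are squares.
For Theorem~\ref{thm:bias}, we put only the small primes into the
modulus. This fixes the sign whenever $f'$ is smooth, and we show that
the other members cannot cancel this contribution on average over $a$.

The link between $\mu$ and the discriminant goes back to Pellet and
Stickelberger, and its form modulo $8$ was developed by
Swan~\cite{Swan}. Conrad, Conrad and Gross~\cite{CCG} used it to show
that $\mu$ is periodic on values of inseparable polynomials. Sawin and
Shusterman~\cite{SS} obtained cancellation in $\mu$ by fixing the
derivative, which turns $\mu$ into a Dirichlet character. We use the
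same principle to prevent cancellation. Families with constant $\mu$ and
one or two free coefficients were found by Keating and
Rudnick~\cite{KeR} and by Kurlberg and Rosenzweig~\cite{KuR}; for fixed
$q$ these have bounded length. When $N$ is fixed and $q\to\infty$, four
free coefficients already give the expected number of primes~\cite{BBR}.

Section~\ref{sec:notation} sets up notation, and
Section~\ref{sec:lemma} contains the formula for $\mu$.
Theorem~\ref{thm:sign} is proved in Section~\ref{sec:sign}, and
Theorems~\ref{thm:empty} and~\ref{thm:least} in
Section~\ref{sec:empty}. We count smooth derivatives in
Section~\ref{sec:smooth} and prove Theorem~\ref{thm:bias} in
Section~\ref{sec:bias}.

\section{Notation}\label{sec:notation}

The letter $P$ always denotes a prime. We write $|f|=q^{\deg f}$, and
$\varphi(f)$ is the number of invertible classes modulo $f$. For monic
$F$, we have $\mu(F)=(-1)^r$ if $F$ is a product of $r$ distinct primes,
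and $\mu(F)=0$ otherwise. A polynomial is \emph{$D$-smooth} if all its
prime factors have degree at most $D$. Implied constants may depend on
$q$, and in Section~\ref{sec:bias} terms $o(1)$ may also depend on $u$.
Throughout,
\[
 m=8\quad\text{if }p=2,\qquad m=2p\quad\text{if }p>2.
\]

Let $\Lambda_D$ be the least common multiple of the monic polynomials of
degree at most $D$, and let $\Lambda_{D,S}$ be its largest monic divisor
coprime to $S$. Since $\sum_{\deg P\mid i}\deg P=q^i$, we have
\begin{equation}\label{eq:lcm}
 \deg\Lambda_{D,S}\le\deg\Lambda_D=q+\dots+q^D\le2q^D.
\end{equation}
Expanding the Euler product gives
\begin{equation}\label{eq:mertens}
 \prod_{\deg P\le D}\Bigl(1-\frac1{|P|}\Bigr)^{-1}
 \ge\sum_{\substack{f\text{ monic}\\\deg f\le D}}\frac1{|f|}=D+1.
\end{equation}

\section{A lemma on signs}\label{sec:lemma}

\begin{lemma}\label{lem:sign}
Let $S,C,g\in\F_q[t]$ be monic and let $A\in\F_q[t]$ be nonzero, with
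$S$ squarefree and $(S,Cg)=(A,C)=1$. Put $N=\deg(C^mg)$ and
$d=N-\deg S$. Suppose that
\[
 \deg(SA^m)<N,\qquad p\nmid d,\qquad Sg'-S'g\ \text{ divides }\ C^2.
\]
Then
\[
 \mu(SA^m+C^mg)=\mu(S)\,\mu(t^d+1).
\]
\end{lemma}

\begin{remark}
The right-hand side is nonzero, and it depends on $A$, $C$ and $g$ only
through $N$.
\end{remark}

We first recall how $\mu$ is read from a discriminant, in a form that
covers all characteristics. The lemma then follows from a computation
with resultants.

\subsection{Discriminants}

Let $K$ be the unramified extension of $\mathbb Q_p$ with residue field
$\F_q$, and let $\cO$ be its ring of integers. A bar denotes reduction
modulo $p$. Let $\sigma$ be the Frobenius automorphism of the maximal
unramified extension $K^{\rm ur}$ of $K$. The units of $\cO$ that have a
square root in $K^{\rm ur}$ form a group $\cU$, and
\[
 \chi(x)=\sigma(\sqrt x)/\sqrt x
\]
is a homomorphism $\cU\to\{1,-1\}$ that is trivial on the squares of
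units.

\begin{lemma}[Stickelberger, Swan]\label{lem:swan}
Let $F\in\cO[t]$ be monic. Then $\overline F$ is squarefree if and only
if $\disc F$ is a unit. In that case $\disc F\in\cU$ and
\[
 \mu(\overline F)=(-1)^{\deg F}\chi(\disc F).
\]
\end{lemma}

\begin{proof}
The first statement follows by reducing modulo $p$. If $\overline F$ is
squarefree, Hensel's lemma shows that the roots $r_i$ of $F$ lie in
$K^{\rm ur}$. The map $\sigma$ permutes them with one cycle for each
prime factor of $\overline F$. This permutation has sign
$(-1)^{\deg F}\mu(\overline F)$, and $\sigma$ multiplies
$\sqrt{\disc F}=\prod_{i<j}(r_i-r_j)$ by this sign.
\end{proof}

By Hensel's lemma, every unit congruent to $1$ modulo $m$ is a square.
We may therefore compute discriminants in the ring
\[
 R=\cO/m\cO.
\]
For odd $p$, we have $R=\F_q$, and $\chi$ is the quadratic character.
For $p=2$ and $x\in\cO$, the equation $w^2+w=x$ has a root in
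$K^{\rm ur}$, and $(1+2w)^2=1+4x$. This root is fixed by $\sigma$
exactly when $\overline x$ has trace zero. Hence
\begin{equation}\label{eq:trace}
 \chi(1+4x)=(-1)^{\Tr_{\F_q/\F_2}\overline x}\qquad(p=2).
\end{equation}
For $x,y\in R$, we write $x\sim y$ if $x=yz^2$ for a unit $z$.

\subsection{Resultants}

For $U,V\in R[t]$ with $U$ monic, let $\Res(U,V)$ be the determinant of
multiplication by $V$ on $R[t]/(U)$. It is multiplicative in each
argument and depends only on $V$ modulo $U$. It is a unit exactly when
$\overline U$ and $\overline V$ are coprime. For $c\in R$ and monic
$U,V$ with $\deg U=n$, we have
\begin{gather*}
 \Res(U,c)=c^n,\qquad \Res(U,V)=(-1)^{n\deg V}\Res(V,U),\\
 \disc U=(-1)^{n(n-1)/2}\Res(U,U').
\end{gather*}
In particular,
\begin{equation}\label{eq:binomial}
 \disc(t^d+1)=(-1)^{d(d-1)/2}d^d.
\end{equation}
We shall also use the following fact. If $M,C\in R[t]$ and $M$ is monic,
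then
\begin{equation}\label{eq:lift}
 \overline M\mid\overline C^{\,2}
 \quad\Longrightarrow\quad C^m\equiv0\pmod M.
\end{equation}
Indeed, $C^2$ is then a multiple of $p$ in $R[t]/(M)$, and $p^{m/2}=0$
in $R$.

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Lift $S,C,g,A$ to $R[t]$, preserving degrees and keeping $S,C,g$ monic.
Then $F=SA^m+C^mg$ is monic of degree $N$. Since $m=0$ in $R$, every
$m$th power has derivative zero. Therefore
\[
 SF'-S'F=C^m(Sg'-S'g).
\]
Write $s=\deg S$ and $n=\deg g$, so that $n\equiv N\pmod m$. The
coefficient of $t^{s+n-1}$ in $Sg'-S'g$ is $n-s$, which equals the unit
$d$ in $R$. Hence $Sg'-S'g=dL$, where $L$ is monic of degree
$r=s+n-1$. Taking resultants with $F$, we obtain
\begin{equation}\label{eq:res1}
 \Res(F,S)\Res(F,F')=\Res(F,C)^m\,d^N\Res(F,L).
\end{equation}

We have $F\equiv C^mg\pmod S$, and $F\equiv SA^m\pmod L$ by
\eqref{eq:lift}. Also $dL\equiv-S'g\pmod S$. These three congruences give
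\begin{align*}
 \Res(F,S)&=(-1)^{Ns}\Res(S,C)^m\Res(S,g),\\
 \Res(F,L)&=(-1)^{Nr+sr}\Res(L,A)^m\Res(S,L),\\
 d^s\Res(S,L)&=(-1)^s\Res(S,S')\Res(S,g).
\end{align*}
The coprimality hypotheses show that $\Res(F,C)$, $\Res(S,C)$,
$\Res(S,g)$ and $\Res(S,S')$ are units. So is $\Res(L,A)$, because
$\overline L$ divides $\overline C^{\,2}$. Since $m$ is even,
substitution in \eqref{eq:res1} yields
\[
 \Res(F,F')\sim(-1)^{(N+1)s+(N+s)r}\,d^d\Res(S,S').
\]
Modulo $2$, we have $r\equiv d-1$ and $N+s\equiv d$. Thus $(N+s)r$ is
even, while $(N+1)s\equiv ds$. Using \eqref{eq:binomial} and
$\binom N2=\binom s2+\binom d2+ds$, we conclude that
\[
 \disc F\sim\disc S\cdot\disc(t^d+1).
\]
The right-hand side is a unit. As $N=s+d$, the result follows from
Lemma~\ref{lem:swan}.
\end{proof}

\section{Proof of the sign theorem}\label{sec:sign}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Let $N$ be large, and let $D$ be the largest integer with
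$q^D\le N/(8m)$. By \eqref{eq:lcm},
\begin{equation}\label{eq:D}
 q^D\asymp N,\qquad \deg\Lambda_D\le\frac N{4m}.
\end{equation}

\medskip\noindent\textit{The choice of sign.}
Choose $s\in\{2,3\}$ with $p\nmid N-s$. Both values $\pm1$ of $\mu$
occur in degree $s$: take a prime, or a product of two distinct primes.
We may thus fix a squarefree monic $S$ of degree $s$ with
\begin{equation}\label{eq:S}
 \mu(S)\,\mu(t^{N-s}+1)=\varepsilon.
\end{equation}

Let $h\equiv N-s\pmod m$ be a positive integer, to be chosen below. For
monic $f$ of degree $h$, put $g=1+Sf$ and
\[
 L_f=Sg'-S'g=S^2f'-S'.
\]
This polynomial is coprime to $S$. Since $p\nmid h$, its degree is
$h+2s-1\le h+5$. We shall find a monic $C_0$ such that
\begin{equation}\label{eq:C0}
 (C_0,S)=1,\qquad \Lambda_{D,S}\mid C_0,\qquad
 \deg C_0\le\frac N{2m},\qquad L_f\mid C_0^2\ \text{ for all }f.
\end{equation}

\medskip\noindent\textit{Characteristic two.}
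Let $h$ be the largest integer in its class modulo $8$ with
$h\le2D-5$. Then $q^h\asymp N^2$. In characteristic $2$, a derivative
involves only even powers of $t$ and is therefore a square. Hence
$L_f=W^2$, where $W$ is monic, coprime to $S$, and of degree at most
$D$. So $C_0=\Lambda_{D,S}$ satisfies \eqref{eq:C0}.

\medskip\noindent\textit{Odd characteristic.}
Let $h$ be the largest integer in its class modulo $m$ with
\[
 (h+5)q^{h(1-1/p)}\le\frac N{4m}.
\]
Then $h\asymp\log N$ and $q^h\asymp(N/\log N)^{p/(p-1)}$. The polynomial
$f'$ does not depend on the coefficients of $t^i$ in $f$ with $p\mid i$.
So $L_f$ takes at most $q^{h(1-1/p)}$ values. Let $C_0$ be
$\Lambda_{D,S}$ times the product of these values, normalized to be
monic. Then \eqref{eq:C0} follows from \eqref{eq:D}.

\medskip\noindent\textit{The progression.}
In both cases $h\ll\log N$, so the integer
$(N-s-h)/m-\deg C_0$ is at least $4$. Let $C$ be the product of $C_0$
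and a prime of this degree. Then $(C,S)=1$. Put
\[
 Q=SC^m,\qquad a=S+C^m.
\]
We have $(a,Q)=1$ and $\deg Q=N-h$, and $Q$ is divisible by every prime
of degree at most $D$. The length of the progression is $q^h$, as
required in \eqref{eq:length}. Its members are the polynomials
\[
 a+Qf=S+C^m(1+Sf),\qquad f\text{ monic},\ \deg f=h.
\]
By \eqref{eq:C0}, Lemma~\ref{lem:sign} applies to each of them, with
$A=1$ and $g=1+Sf$. By \eqref{eq:S}, it gives $\mu(a+Qf)=\varepsilon$.
\end{proof}

\section{Progressions without primes}\label{sec:empty}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
Apply Theorem~\ref{thm:sign} with $\varepsilon=1$. Since $\mu(P)=-1$,
the progression contains no prime. By \eqref{eq:mertens}, we have
$|Q|/\varphi(Q)\gg\log N$. Consequently
\[
 \lambda=\frac HN\cdot\frac{|Q|}{\varphi(Q)}\gg\frac{H\log N}N,
\]
and the result follows from \eqref{eq:length}.
\end{proof}

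\begin{remark}\label{rem:granville}
In the analogue of Granville's model, one discards the polynomials with
a prime factor of degree at most $z=\log_qN+O(1)$. Each remaining
polynomial of degree $N$ is declared prime with probability
$\asymp z/N$. Our modulus contains all primes of degree at most
$z-O(1)$, so the first step removes only a proportion $O(1/\log N)$ of
the progression. For $p=2$, the model thus gives a progression of this
shape probability at most $\exp(-cN\log N)$ of being prime-free, with
$c>0$. This is negligible even after summation over $q^{2N}$
progressions.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
We have $Q=C^8$ with $C=\Lambda_{D,t}$. Let $P$ be a prime as in the
statement. Since $P\ne t$, we may write $P=t+C^8g$, where $g$ is monic,
$8\mid\deg g$, and $g(0)\ne0$.

Suppose that $\deg g\le2D$. Then $tg'-g=(tg)'=W^2$, where $W$ is monic
of degree at most $D$ and $W(0)\ne0$. Hence $W\mid C$, and
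Lemma~\ref{lem:sign} applies with $S=t$, $A=1$ and
$d=\deg P-1\equiv7\pmod8$. By \eqref{eq:binomial}, the discriminant of
$t^d+1$ is congruent to $1$ modulo $8$. Lemma~\ref{lem:swan} gives
$\mu(t^d+1)=-1$. It follows that $\mu(P)=1$, a contradiction.

We have shown that $|P|>|Q|q^{2D}$. By \eqref{eq:lcm}, we have
$q^D\ge(\deg Q)/16$, and in particular $D+1\ge\log_q\deg Q-3$. By
\eqref{eq:mertens}, with the prime $t$ omitted,
$|Q|\ge\frac12(D+1)\varphi(Q)$. These inequalities give the stated bound.
\end{proof}

\section{A lemma on smooth derivatives}\label{sec:smooth}

In odd characteristic, the derivatives form a sparse set of
polynomials. To prove Theorem~\ref{thm:bias}, we need to know that this
set contains its share of smooth polynomials.

\begin{lemma}\label{lem:smooth}
Let $p$ be odd, $k\not\equiv-1\pmod p$, and $D\ge1$. Among the monic
polynomials of degree $k$, let $\cV$ be the set of derivatives and let
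$\cS$ be the set of squarefree $D$-smooth polynomials. Then, uniformly
in $D$,
\[
 \frac{\#(\cS\cap\cV)}{\#\cV}=\frac{\#\cS}{q^k}+O(q^{-k/25}).
\]
\end{lemma}

\begin{proof}
We use the circle method and expand the contribution of each denominator
in multiplicative characters. Only characters of order dividing $p$
occur, and this saving is needed when $p=3$.

Put $\ell=\lfloor(k+1)/p\rfloor$ and $\nu=\lfloor\ell/2\rfloor$. A monic
$w$ of degree $k$ is a derivative exactly when its coefficients of
$t^{pi-1}$ vanish for $1\le i\le\ell$. None of these is the leading
coefficient, so $\#\cV=q^{k-\ell}$.

\medskip\noindent\textit{The dissection.}
Let $\mathbb T=t^{-1}\F_q[[1/t]]$, with Haar measure of total mass $1$.
For a Laurent series $\xi$, let $e(\xi)$ be the value of a fixed
nontrivial additive character of $\F_q$ at the coefficient of $t^{-1}$
in $\xi$. Then $\int_{\mathbb T}e(w\eta^p)\,d\eta$ equals $1$ if
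$w\in\cV$, and $0$ otherwise. The set $\mathbb T$ is the disjoint union
of the arcs
\[
 \{c/b+\theta:|\theta|<q^{-\nu}/|b|\},
\]
where $b$ is monic, $\deg c<\deg b\le\nu$ and $(c,b)=1$;
see~\cite{Hayes66}. Hence
\begin{equation}\label{eq:circle}
 \#(\cS\cap\cV)=\sum_{\deg b\le\nu}\ \sum_{w\in\cS}\Omega_b(w),\qquad
 \Omega_b(w)=\sum_ce\Bigl(\frac{wc^p}{b^p}\Bigr)
             \int_{|\theta|<q^{-j}}e(w\theta^p)\,d\theta,
\end{equation}
where $j=\nu+\deg b\le\ell$. The integral equals $q^{-j}$ if the
coefficients of $t^{pi-1}$ in $w$ vanish for all $i>j$, and it is zero
otherwise.

\medskip\noindent\textit{A function on a finite group.}
Fix $b$ and put $l=\ell-j$. Write $w=w_0w_1$ with $w_0=(w,b)$, and fix
$w_0$ as well. Then $w_1$ runs over the squarefree $D$-smooth monic
polynomials of degree $k-\deg w_0$ that are coprime to $b$.

For monic $f$, put $f^*=f/t^{\deg f}$. Let $U$ be the group of power
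series in $1/t$ with constant term $1$, taken modulo $t^{-pl}$; it is
trivial if $l=0$. Put $G=(\F_q[t]/b^p)^\times\times U$. We have
$\Omega_b(w)=\omega_1(w_1)\omega_2(w_1^*)$, where
\[
 \omega_1(x)=\sum_ce(w_0xc^p/b^p),
\]
and $\omega_2(v)$ is $q^{-j}$ if $t^kw_0^*v$ has zero coefficients at
$t^{pi-1}$ for all $i>j$, and is $0$ otherwise. The latter condition
prescribes $l$ coefficients of $w_0^*v$, namely those of
$t^{-(k-pi+1)}$ with $j<i\le\ell$. Here $1\le k-pi+1<pl$. Thus
$\omega=\omega_1\omega_2$ is a function on $G$, and the means of
$\omega_2$ and $\omega_2^2$ over $U$ are $q^{-\ell}$ and $q^{-j-\ell}$,
respectively.

Since $w_0$ is squarefree, $b^p\mid w_0(c-\tilde c)^p$ implies
$b\mid c-\tilde c$. By orthogonality, the mean of $|\omega_1|^2$ over
all classes modulo $b^p$ is $\varphi(b)$. Its mean over the invertible
classes is therefore at most $|b|$. Consequently
\begin{equation}\label{eq:L2}
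 \frac1{\#G}\sum_G|\omega|^2\le|b|q^{-j-\ell}=q^{-\nu-\ell}.
\end{equation}

If $b\ne1$, choose a prime $P\mid b$. As $p\ge3$, the polynomial
$b^p/(w_0P)$ is divisible by every prime factor of $b$. The substitution
$x\mapsto x+yb^p/(w_0P)$ therefore permutes the invertible classes. It
multiplies the term of $\omega_1$ indexed by $c$ by $e(yc^p/P)$.
Averaging over $y$ modulo $P$ shows that $\omega_1$ has mean zero. Thus
the mean of $\omega$ is $q^{-\ell}$ if $b=1$, and $0$ otherwise.

Finally, $\omega$ is invariant under $G^p$. For $\omega_1$, replacing
$x$ by $xy^p$ permutes the classes $c$. For $\omega_2$, replacing $v$ by
$vy^p$ multiplies the part of $t^kw_0^*v$ with exponents
$\equiv-1\pmod p$ by $y^p$, and this does not change its degree. The
kernel of the $p$th power map on $G$ consists of the pairs $(x,v)$ with
$x\equiv1\pmod b$ and $v\equiv1\pmod{t^{-l}}$. Hence
\[
 [G:G^p]=(|b|q^l)^{p-1}=q^{(\ell-\nu)(p-1)}.
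\]
Expand $\omega=\sum_\psi c_\psi\psi$ over the characters of $G/G^p$. By
\eqref{eq:L2}, Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
 \sum_\psi|c_\psi|\le q^{(\ell-\nu)(p-1)/2-(\ell+\nu)/2}.
\end{equation}

\medskip\noindent\textit{The character sums.}
Let $\psi$ be a nontrivial character of $G$. For monic $f$, put
$\psi(f)=\psi(f,f^*)$ if $(f,b)=1$, and $\psi(f)=0$ otherwise. This is a
character in the sense of Hayes~\cite{Hayes65}. The series
$\sum_f\psi(f)z^{\deg f}$ is a polynomial of degree less than
$p(\deg b+l)\le k+1$. By Weil's theorem, its inverse roots have absolute
value at most $q^{1/2}$; see~\cite{Rhin}. It follows that
\[
 \sum_{\deg P=i}\psi(P)\ll\min(q^i,kq^{i/2}).
\]
Put $\kappa=1/30$. On the circle $|z|=q^{-1/2-\kappa}$, the inequality
$|1+y|\le\exp(\operatorname{Re}y+|y|^2/2)$ gives
\[
 \log\Bigl|\prod_{\deg P\le D}(1+\psi(P)z^{\deg P})\Bigr|
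 \le O\Bigl(1+\sum_{i\ge1}\min(q^{i/2},k)q^{-\kappa i}\Bigr)
 =O(k^{1-2\kappa}).
\]
The sum of $\psi(w_1)$ over our polynomials $w_1$ is the coefficient of
$z^{k-\deg w_0}$ in this product. By Cauchy's estimate, its absolute
value is at most $q^{k/2+k/30+o(k)}$.

\medskip\noindent\textit{Collecting the terms.}
The trivial characters contribute $q^{-\ell}\#\cS$ to
\eqref{eq:circle}, all of it from $b=1$. There are $O(kq^\nu)$ pairs
$(b,w_0)$. By \eqref{eq:L1}, the other characters contribute at most
\[
 q^{(\ell-\nu)(p-2)/2+k/2+k/30+o(k)}
 =q^{k(3/4-1/(2p)+1/30)+o(k)}
\]
in absolute value. We divide by $\#\cV\asymp q^{k(1-1/p)}$. Since
$1/4-1/(2p)\ge1/12$, the resulting error is at most $q^{-k/20+o(k)}$.
\end{proof}

\section{Proof of the bias theorem}\label{sec:bias}

Let $\Psi(k,D)$ be the number of $D$-smooth monic polynomials of degree
$k$. We use the classical fact~\cite{Car,PGF} that
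\begin{equation}\label{eq:dickman}
 \Psi(k,D)/q^k\longrightarrow\rho(v)
 \qquad(D\to\infty,\ k/D\to v>0).
\end{equation}
The number of these polynomials that are squarefree is
$\sum_f\mu(f)\Psi(k-2\deg f,D)$, where $f$ runs over the $D$-smooth
monic polynomials. By dominated convergence and
$\sum_f\mu(f)|f|^{-2}=1-1/q$, it is
\begin{equation}\label{eq:squarefree}
 \bigl((1-1/q)\rho(v)+o(1)\bigr)q^k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Choose $D$ as in \eqref{eq:D}. Let $h$ be the least integer with
$h\ge u\log_qN$ and $h\equiv N\pmod m$. Then $p\nmid h$ and
$h/D\to u$. Define $C=\Lambda_Dt^j$ by the condition $m\deg C=N-h$. By
\eqref{eq:D}, we have $j\ge h$ for large $N$. The prime factors of $C$
are exactly the primes of degree at most $D$. Put
\[
 Q=C^m,\qquad a=A^m,\qquad A=1+\Lambda_DV,
\]
where $V$ is chosen uniformly at random among the polynomials of degree
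less than $h$. Then $(a,Q)=1$ and $\deg a<\deg Q$. Moreover, $A$ is
uniformly distributed modulo every polynomial of degree at most $h$ that
is coprime to $C$. The progression has length $H=q^h$ and consists of
\[
 F=A^m+C^mg,\qquad g\text{ monic},\ \deg g=h.
\]
Put $\varepsilon=\mu(t^N+1)$, and let $E(g)$ be the mean of
$\varepsilon\mu(F)$ over $V$. It suffices to prove the stated lower
bound for the mean of $E(g)$ over $g$.

Lift $A,C,g$ to $R[t]$ as in Section~\ref{sec:lemma}, and write
$g'=hL$ with $L$ monic of degree $h-1$. Then $F'=hC^mL$, and $h=N$ in
$R$. The resultant $\Res(F,C)$ is a unit, and $N(h-1)$ is even.
Using \eqref{eq:binomial}, we obtain
\begin{equation}\label{eq:local}
 \disc F\sim\disc(t^N+1)\Res(L,F).
\end{equation}
By Lemma~\ref{lem:swan}, $\varepsilon\mu(F)=\chi(\Res(L,F))$, where we
set $\chi=0$ on nonunits.

\medskip\noindent\textit{Odd characteristic.}
Here $\chi(\Res(P,F))$ is the quadratic residue symbol $(F/P)$. Thus
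\[
 \varepsilon\mu(F)=\prod_{P^i\parallel L}\Bigl(\frac FP\Bigr)^i.
\]
If $\deg P\le D$, then $F\equiv A^m\pmod P$ and the factor is $1$. The
factors with $\deg P>D$ are independent as $V$ varies. In each of them,
$F\equiv x^2+c\pmod P$, where $c=C^mg$ is fixed and $x=A^p$ is uniformly
distributed. If $i$ is even, the factor is nonnegative. If $i$ is odd,
its mean is $1-1/|P|$ when $P\mid c$, and $-1/|P|$ otherwise. It follows
that
\[
 E(g)=1\quad\text{if $L$ is $D$-smooth},\qquad
 E(g)\ge-q^{-D}\quad\text{for all }g.
\]
As $g$ varies, $L$ is uniformly distributed on the set $\cV$ of
Lemma~\ref{lem:smooth} with $k=h-1$. By that lemma and
\eqref{eq:squarefree}, the mean of $E(g)$ is at least
$(1-1/q)\rho(u)-o(1)$.

\medskip\noindent\textit{Characteristic two.}
Now $\overline L=W^2$, and as $g$ varies, $W$ is uniformly distributed
among the monic polynomials of degree $(h-1)/2$. Call $g$ exceptional if
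$W$ is divisible by a prime power $P^i$ with $i\ge2$ and $i\deg P>D$.
In that case $W$ is divisible by the square of a monic polynomial of
degree greater than $D/3$. So the proportion of exceptional $g$ is
$O(q^{-D/3})$.

For every other $g$, we have $W=W_0P_1\cdots P_r$, where
$W_0\mid\Lambda_D$ and the $P_i$ are distinct primes of degree greater
than $D$. By Hensel's lemma, $L=M_0M_1\cdots M_r$, where the $M_i$ are
monic, $\overline M_0=W_0^2$, and $\overline M_i=P_i^2$ for $i\ge1$. By
\eqref{eq:lift}, $\Res(M_0,F)=\Res(M_0,A)^8\sim1$.

Fix $i\ge1$ and write $P=P_i$. Let $R'$ be the unramified extension of
$R$ with residue field $\F=\F_q[t]/P$, and let $\beta\in R'$ reduce to a
root of $P$. Over $R'$, the polynomial $M_i$ is the product of the
conjugates of a quadratic
\[
 M=\xi^2+b\xi+c,\qquad \xi=t-\beta,\qquad b,c\in2R'.
\]
Hence $\Res(M_i,F)$ is the norm of $\Res(M,F)$ from $R'$ to $R$.

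In $R'[t]/(M)$, the element $\xi^2$ is a multiple of $2$. Since $8=0$,
the binomial theorem shows that $(x+y\xi)^8=x^8$ in this ring. So
$A^8=A(\beta)^8$ and $C^8=C(\beta)^8$ there. Write $g=g_0+g_1\xi$ with
$g_0,g_1\in R'$. Then $g_1\equiv g'(\beta)\equiv0\pmod2$, because
$P\mid W$. Therefore $F=Y+Z\xi$, where
\[
 Y=A(\beta)^8+C(\beta)^8g_0,\qquad Z=C(\beta)^8g_1\in2R'.
\]
We obtain
\[
 \Res(M,F)=Y^2-bZY+cZ^2=Y^2+4\tau Y,
\]
where $4\tau=-bZ$ and $\tau\in R'$ does not depend on $A$.

If $\overline Y=0$, this is not a unit and $\mu(F)=0$. Otherwise its
norm is $\sim1+4\Tr_{R'/R}(\tau/Y)$, and \eqref{eq:trace} gives
\[
 \chi(\Res(M_i,F))=(-1)^{\Tr_{\F/\F_2}(\overline\tau/\overline Y)}.
\]
As $V$ varies, $\overline Y$ is uniformly distributed on $\F$,
independently for different $i$. The mean of this factor is thus
$1-1/|P|$ if $\overline\tau=0$, and $-1/|P|$ otherwise. For
nonexceptional $g$, we conclude again that $E(g)\ge-q^{-D}$, and that
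$E(g)=1$ if $W$ is $D$-smooth. By \eqref{eq:dickman}, the mean of $E(g)$
is at least $\rho(u/2)-o(1)$.

In both cases, some choice of $V$ gives a progression with the required
bias.
\end{proof}

\end{document}
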